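\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[The smallest protection zone that guarantees spreading]
{The smallest protection zone that guarantees spreading in a reaction-diffusion model with strong Allee effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A species with a strong Allee effect can be kept from extinction by a protection zone in which its growth is monostable. We ask for the least volume of a zone, of arbitrary shape in $\R^N$ with $N\geq2$, that makes every nontrivial population spread over the whole space. Let $g$ be the bistable reaction, $f$ the reaction in the zone, and $\cE$ the least energy of a ground state of the unprotected equation. We prove that the least volume is $\cE/\int_0^1(f-g)$ up to a lower order error as $\int_0^1g\to0$. In dimensions two and three the error stays bounded, although $\cE\to\infty$. This volume is achieved by a small core surrounded by thin shells of decreasing density. A ball, which is the best shape for persistence, needs a volume larger by an unbounded factor. For $f=u(1-u)$ and $g=u(1-u)(u-\theta)$ in the plane, the least area is $2\pi/(1-4\theta^2)+O(1-2\theta)$ as $\theta\to1/2$, while a disc needs an area asymptotic to $2\pi/(1-2\theta)^2$. We also show that every nearly optimal zone is sparse, and we determine its spatial extent.
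\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model and the design problem}
A population has a strong Allee effect if it declines whenever its density is below a threshold. In a reaction-diffusion model this is expressed by a bistable reaction, and small populations die out \cite{AW,LK}. Du, Peng and Sun \cite{DPS} proposed to counter this effect by a protection zone in which the reaction is monostable. For a measurable zone $\Omega\subset\R^N$ their model reads
\begin{equation}\label{p}
\left\{
\begin{array}{ll}
u_t=\Delta u+f(u), & t>0,\ x\in\Omega,\\
u_t=\Delta u+g(u), & t>0,\ x\in\R^N\setminus\Omega,\\
u(0,x)=u_0(x)\geq0, & x\in\R^N,
\end{array}\right.
\end{equation}
where $u_0\in L^\infty(\R^N)$. Solutions are bounded strong solutions on the whole space, so $u$ and $\nabla u$ are continuous across $\partial\Omega$. We assume that $f,g\in C^1([0,\infty))$, that $g$ is \emph{bistable},
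\begin{equation}\label{bi}
\begin{gathered}
g(0)=g(\theta)=g(1)=0,\qquad g<0\mbox{ in }(0,\theta)\cup(1,\infty),\qquad g>0\mbox{ in }(\theta,1),\\
g'(0)<0,\qquad g'(1)<0,\qquad \int_0^1g(s)\,ds>0
\end{gathered}
\end{equation}
for some $\theta\in(0,1)$, and that $f$ is \emph{monostable} and lies above $g$,
\begin{equation}\label{mono}
\begin{gathered}
f(0)=f(1)=0,\qquad f'(0)>0>f'(1),\\
f>\max\{g,0\}\mbox{ in }(0,1),\qquad f<0\mbox{ in }(1,\infty).
\end{gathered}
\end{equation}
We say that \emph{spreading} happens if $u(t,\cdot)\to1$ locally uniformly as $t\to\infty$.

For $N=1$, $\Omega=[-L,L]$ and even initial data, two critical values $L_*\leq L^*$ were found in \cite{DPS}. Every population persists if $L>L_*$, and every population spreads if $L>L^*$. After comparing one interval with two, the authors conjectured that a connected zone is the best one of a given size. When $N\geq2$, separate patches can be joined by tubes of negligible volume, so the corresponding question is whether a ball is best. More generally, one would like to know how much of the habitat has to be protected, and where.

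For persistence this is an eigenvalue problem, and Schwarz symmetrization shows that a ball minimizes the principal eigenvalue of the linearization at $u=0$. Such problems have a long history \cite{CC,BHR,RH}. For the present model, the location of a protected interval in a one-dimensional habitat with boundary was studied by Jin, Peng and Wang \cite{JPW} and by Sun \cite{Sun}. Periodically alternating monostable and bistable patches are treated in \cite{GHZZ}. Favourable effects of fragmentation are known in other nonlinear problems, for instance for reserves in a harvesting model \cite{RC} and for the initial data of the bistable equation \cite{AHR,ADHR}.

In this paper we treat spreading, which the linearization does not decide. We call $\Omega$ \emph{effective} if spreading happens for every $u_0\not\equiv0$, and we define
\[
m^*:=\inf\{|\Omega|:\ \Omega\subset\R^N\mbox{ is effective}\}.
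\]
No symmetry or regularity is required of $\Omega$ or $u_0$. We know of no earlier sharp estimate of $m^*$.

\subsection{Statement of the main results}
Unless otherwise stated, $N\geq2$. We write $B_r(x)$ for the open ball of radius $r$ about $x$, and $B_r=B_r(0)$. Set
\[
h=f-g,\qquad G(u)=\int_0^ug,\qquad H(u)=\int_0^uh,\qquad \delta=G(1),\qquad \Gamma=H(1).
\]
By \cite{FM,AW}, there is a unique speed $c>0$ for which the problem
\begin{equation}\label{tw}
\phi''+c\phi'+g(\phi)=0,\quad \phi'<0\ \mbox{ in }\R,\qquad \phi(-\infty)=1,\quad\phi(0)=\theta,\quad\phi(\infty)=0
\end{equation}
has a solution. We define the \emph{critical radius}
\[
R=\frac{N-1}{c}.
\]
On $X=\{v\in H^1(\R^N):\ 0\leq v\leq1\}$ consider the energy of the unprotected equation,
\[
J(v)=\int_{\R^N}\Big(\frac12|\nabla v|^2-G(v)\Big)dx,
\]
and the \emph{energy barrier}
\begin{equation}\label{barrier}
\cE=\inf\Big\{\sup_{\lambda>0}J\big(v(\cdot/\lambda)\big):\ v\in X,\ \int_{\R^N}G(v)\,dx>0\Big\}.
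\end{equation}
It is known that $\cE$ is the least energy of a ground state, that is, of a positive decaying solution of $\Delta V+g(V)=0$; see \cite{BL,BGK,JT}. Our proofs use only the definition \eqref{barrier}.

To state uniform estimates, fix $\Lambda>2$ such that

\smallskip
\noindent{\bf(H)}\quad $|f'(s)|,|g'(s)|\leq\Lambda$ and $f(s)\geq s(1-s)/\Lambda$ for $0\leq s\leq1$;

\noindent\phantom{\bf(H)}\quad $g(s)\leq-s/\Lambda$ and $g(1-s)\geq s/\Lambda$ for $0\leq s\leq1/\Lambda$.

\smallskip
\noindent Every pair satisfying \eqref{bi} and \eqref{mono} admits such a $\Lambda$. Throughout, $C$ and $\delta_0$ denote positive constants that \emph{depend only on $N$ and $\Lambda$}. Condition (H) places no lower bound on $\delta$. The limit $\delta\to0$ is that of the strongest Allee effect compatible with invasion. In this limit $R$ is of order $1/\delta$ and $\cE$ is of order $R^{N-1}$, while $\Gamma$ stays between two positive constants.

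\begin{thm}\label{thm:main}
The following assertions hold.
\begin{itemize}
\item[(I)] Every effective zone satisfies $|\Omega|\geq\cE/\Gamma$.
\item[(II)] There is an effective zone, made of a ball and finitely many concentric shells, with
\[
|\Omega|\leq\frac{\cE}{\Gamma}+C(1+R^{N-3}).
\]
\item[(III)] In terms of the critical radius,
\[
\Big|\,m^*-\frac{1}{N-1}\,\frac{\int_0^1g}{\int_0^1(f-g)}\,|B_R|\,\Big|\leq C(1+R^{N-3}).
\]
\end{itemize}
In particular, $\cE/\Gamma\leq m^*\leq\cE/\Gamma+C$ when $N=2$ or $N=3$.
\end{thm}

For small $\delta$, the zone in (II) has a fully protected core of bounded radius. At distance $r$ from the centre it protects the fraction
\begin{equation}\label{fraction}
\frac{\delta}{\Gamma}\Big(\frac Rr-1\Big)_++O(r^{-2})
\end{equation}
of the habitat. Heuristically, this is just enough to keep a spherical front of radius $r$ from retreating under its own curvature.

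For the logistic and cubic reactions the design can be written in closed form.

\begin{thm}\label{thm:cubic}
Let $f(u)=u(1-u)$ and $g(u)=u(1-u)(u-\theta)$ with $0<\theta<1/2$.
\begin{itemize}
\item[(I)] If $N\geq2$, there is a constant $C_N$, depending only on $N$, such that
\[
\big(1-C_N(1-2\theta)^2\big)\,m_0\leq m^*\leq m_0:=\frac{\sqrt2\,|B_1|}{1+2\theta}\Big(\frac{\sqrt2\,(N-1)}{1-2\theta}\Big)^{N-1}.
\]
In the plane this gives $m^*=\dfrac{2\pi}{1-4\theta^2}+O(1-2\theta)$.
\item[(II)] If $N=1$, then $m^*\leq2\sqrt2/(1+2\theta)$, and $m^*\to\sqrt2$ as $\theta\to1/2$.
\end{itemize}
\end{thm}

Next we compare $m^*$ with the cost of a solid zone. As in \cite{DPS}, let $L^*$ be the critical size for spreading, that is, $L^*=\inf\{L>0:\ B_L\mbox{ is effective}\}$.

\begin{thm}\label{thm:ball}
Let $\delta\leq\delta_0$.
\begin{itemize}
\item[(I)] No effective zone is contained in a ball of radius $R-C\log R$, and $B_{R+C}$ is effective. Consequently
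\[
\frac{|B_{L^*}|}{m^*}=\frac{(N-1)\Gamma}{\delta}\,\big(1+O(\delta|\log\delta|)\big)\qquad\mbox{as }\delta\to0.
\]
\item[(II)] If also $h(s)\geq s(1-s)/\Lambda$ on $[0,1]$, then the single shell $\{R\leq|x|\leq R+C\}$ is effective. Its volume is at most a constant multiple of $m^*$.
\end{itemize}
\end{thm}

Our last result applies to all zones of nearly least volume.

\begin{thm}\label{thm:shape}
The following assertions hold.
\begin{itemize}
\item[(I)] If $\Omega$ is effective and $D:=\Gamma|\Omega|-\cE<\infty$, then
\[
\Gamma\,|\Omega\cap B_r(x)|\leq Cr^{N-1}+D\qquad\mbox{for all }x\in\R^N,\ r\geq1.
\]
\item[(II)] Let the pairs $(f_n,g_n)$ satisfy \eqref{bi}, \eqref{mono} and {\rm(H)} with the same $\Lambda$, and let $\delta_n\to0$. Let $\Omega_n$ be effective zones with $|\Omega_n|/m_n^*\to1$. Then there are points $x_n$ such that
\begin{equation}\label{outer}
\lim_{n\to\infty}\frac{|\Omega_n\cap B_{sR_n}(x_n)|}{|\Omega_n|}=1\qquad\mbox{for every }s>1,
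\end{equation}
whereas
\begin{equation}\label{inner}
\limsup_{n\to\infty}\ \sup_{x\in\R^N}\frac{|\Omega_n\cap B_{sR_n}(x)|}{|\Omega_n|}\leq Ns^{N-1}-(N-1)s^N<1\qquad\mbox{for }0<s<1.
\end{equation}
The zones constructed for Theorem \ref{thm:main}{\rm(II)} attain this bound for every $s\in(0,1)$.
\end{itemize}
\end{thm}

\begin{remark}\rm
We comment on the origin of the methods.
\begin{itemize}
\item[(i)] The link between energy and propagation for the unprotected equation was developed by Muratov and Zhong \cite{MZ}. The radius $R$ and the leading term of $\cE$ are familiar from nucleation theory \cite{CH}; for the critical radius in ecology see \cite{LK}. Our lower bound for $\cE$ is a calibration argument. The proof of \eqref{outer} uses the coarea argument of the theory of phase transitions \cite{Mo}.
\item[(ii)] For the upper bound we choose the zone so that the stationary equation nearly reduces to a first order equation, whose solutions form a continuous family from $0$ to $1$. Exact families of this kind occur in one-dimensional field theories with impurities \cite{AOQRW,MOW}. The cost of driving a front by a control that moves with it is studied in \cite{BCS}. Here the zone is fixed in time and must work for all initial data.
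\end{itemize}
\end{remark}

Section 2 contains estimates for the travelling wave and a criterion for a zone to be effective. Theorem \ref{thm:main} is proved in Section 3, Theorem \ref{thm:cubic} in Section 4, and Theorems \ref{thm:ball} and \ref{thm:shape} in Section 5. Section 6 discusses the biological meaning of the results and their limits.

\section{Some preliminary results}

We write $b(u)=u(1-u)$. The constant $\delta_0$ will be decreased finitely many times. By (H) and the sign conditions, $1/\Lambda<\theta<1-1/\Lambda$, $|f|+|g|\leq Cb$ on $[0,1]$, and
\begin{equation}\label{Gb}
-G(u)\geq u^2/C\ \mbox{ on }[0,\theta],\qquad \delta-G(u)\geq(1-u)^2/C\ \mbox{ on }[\theta,1].
\end{equation}
Since $\Gamma\geq H(\theta)\geq-G(\theta)$, we have $1/C\leq\Gamma\leq C$. Also $\delta\leq C$.

\subsection{The travelling wave}
Define $P$ on $(0,1)$ by $P(\phi)=-\phi'$, and put $P(0)=P(1)=0$. Then $P$ is continuous on $[0,1]$, and positive and $C^1$ on $(0,1)$. Set $\Pi(u)=\int_0^uP$ and $\sigma=\Pi(1)$. Equation \eqref{tw} gives
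\begin{equation}\label{P}
PP'-cP+g=0,\qquad \tfrac12P^2=c\Pi-G,\qquad c\sigma=\delta .
\end{equation}
In particular,
\begin{equation}\label{JP}
J(v)=\int_{\R^N}\Big(\frac12|\nabla v|^2+\frac12P(v)^2-c\,\Pi(v)\Big)dx.
\end{equation}
The function $r\mapsto\sigma|\partial B_r|-\delta|B_r|$ is largest at $r=R$. We denote its maximum by $\cE_0$, so that
\begin{equation}\label{E0}
\cE_0=\max_{r>0}\big(\sigma|\partial B_r|-\delta|B_r|\big)=\frac{\sigma|\partial B_R|}{N}=\frac{\delta|B_R|}{N-1}.
\end{equation}

\begin{lem}\label{lem:wave}
We have $1/C\leq\sigma\leq C$, $1/C\leq\delta R\leq C$ and $P\leq Cb$. If $\delta\leq\delta_0$, then also $P\geq b/C$, $|P'|\leq C$, $\Pi(u)\geq u^2/C$, and there is $C_0=C_0(\Lambda)$ such that
\begin{equation}\label{PiP}
\Pi\leq C_0P^2\ \mbox{ on }[0,\theta],\qquad \sigma-\Pi\leq C_0P^2\ \mbox{ on }[\theta,1].
\end{equation}
\end{lem}

\begin{proof}
By \eqref{P},
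\[
-2G(u)\leq P(u)^2=2\int_u^1(g-cP)\leq\Lambda(1-u)^2 .
\]
Together with \eqref{Gb}, this bounds $\sigma$ from above and below. Hence $\delta R=(N-1)\sigma$ is bounded likewise, and $c\leq C$. By \eqref{P} again, $M=\max_{[0,u]}P$ satisfies $M^2\leq2cuM+\Lambda u^2$, so $M\leq Cu$. Thus $P\leq Cb$.

On $[0,\theta]$ we have $P^2\geq-2G\geq u^2/C$. On $[\theta,1]$ the display above and \eqref{Gb} give $P^2\geq(1/C-c\sqrt\Lambda)(1-u)^2$. So $P\geq b/C$ if $\delta$ is small. The other estimates follow from $b/C\leq P\leq Cb$ and $P'=c-g/P$.
\end{proof}

\subsection{A sufficient condition for spreading}
It is convenient to allow partial protection. For a measurable density $\rho:\R^N\to[0,1]$ consider
\begin{equation}\label{prho}
u_t=\Delta u+g(u)+\rho(x)h(u),
\end{equation}
which is \eqref{p} when $\rho=\one_\Omega$. We call $\rho$ effective if all nontrivial bounded nonnegative solutions spread.

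Comparison with $\dot y=\max\{f(y),g(y)\}$ gives $\limsup_{t\to\infty}\sup_xu\leq1$. Hence it suffices to consider $0\leq u_0\leq1$, and we do so from now on. Since $h\geq0$ on $[0,1]$, any density above an effective one is effective. We shall use the following result of Aronson and Weinberger \cite{AW} for $\rho\equiv0$, which extends to all $\rho$ by comparison: there are $\beta\in(\theta,1)$ and $\ell_0>0$, depending only on $g$ and $N$, such that
\begin{equation}\label{AW}
u_0\geq\beta\ \mbox{ in }B_{\ell_0}\quad\Longrightarrow\quad\mbox{spreading happens.}
\end{equation}

We identify radial functions with functions of $r=|x|$. For $p=p(u,r)$ and $\rho=\rho(r)$ define
\[
\cS[p,\rho]=p\,p_u-p_r-\frac{N-1}{r}\,p+g(u)+\rho(r)h(u).
\]
This is the value of $\Delta w+g(w)+\rho h(w)$ when $w$ is radial and $w'=-p(w,r)$.

\begin{prop}\label{prop:crit}
Let $N\geq1$, and let $\rho:[0,\infty)\to[0,1]$ be piecewise continuous with compact support. Let $p$ be locally Lipschitz on $(0,1)\times[0,\infty)$ and $C^1$ off finitely many lines $r={\rm const}$. Assume that
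\begin{itemize}
\item[(a)] $\int_{\R^N}\big(|\nabla\varphi|^2-(g'(0)+\rho h'(0))\varphi^2\big)dx<0$ for some $\varphi\in H^1(\R^N)$;
\item[(b)] $p(\cdot,0)\leq0$, and $\cS[p,\rho]\geq0$ for $r>0$ off those lines;
\item[(c)] there are $\kappa\in(0,1)$ and a continuous function $\underline p>0$ on $(0,1)$ such that, for all large $r$, we have $\cS[p,\rho]>0$ and $p\geq\underline p$ on $(0,1)$, and $p_u\geq\kappa$ on $(0,\kappa)$.
\end{itemize}
If densities $\rho_n$ converge to $\rho$ weakly-$*$ in $L^\infty(\R^N)$, then $\rho_n$ is effective for all large $n$. In particular, $\rho$ is effective. Moreover, there is an effective zone made of a ball and finitely many concentric shells such that
\[
|\Omega|=\int_{\R^N}\rho\,dx,\qquad |\Omega\cap B_j|=\int_{B_j}\rho\,dx\quad(j=1,2,\dots).
\]
\end{prop}

Since $f'(0)\geq1/\Lambda$, condition (a) holds whenever $\rho=1$ on some ball of radius at least $C$.

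\begin{proof}
{\it Step 1: one small solution spreads.} By (a), the operator $-\Delta-g'(0)-\rho h'(0)$ has a negative principal Dirichlet eigenvalue $\lambda$ in some ball $B$ centred at the origin. Let $\varphi$ be the positive eigenfunction with maximum $1$, extended by zero. It is radial. Fix $\epsilon_0\in(0,1)$ such that
\begin{equation}\label{eps0}
|g(s)-g'(0)s|+|h(s)-h'(0)s|\leq|\lambda|s/4\qquad\mbox{for }0\leq s\leq\epsilon_0 .
\end{equation}
Then $\epsilon_0\varphi$ is a stationary subsolution of \eqref{prho}. The solution $w$ starting from it increases in $t$ and converges locally uniformly to a radial stationary solution $U$ with $0<U\leq1$.

Suppose that $U\not\equiv1$. Then $U<1$ everywhere by the strong maximum principle. Put $Q(r)=U'(r)+p(U(r),r)$. The equation for $U$ gives, except at finitely many $r$,
\begin{equation}\label{Q}
Q'=\Big(p_u-\frac{N-1}{r}\Big)Q-\cS[p,\rho],
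\end{equation}
where $p_u$ and $\cS$ are evaluated at $(U(r),r)$. Since $U'(0)=0$, we have $Q(0)\leq0$. By (b) and (c), the function $r^{N-1}Q(r)\exp(-\int_0^rp_u)$ is nonincreasing, and strictly decreasing for large $r$. Hence $Q<0$ for large $r$. There $U'<-\underline p(U)$, so $U\to0$ as $r\to\infty$. Now \eqref{Q} and (c) give $Q'\leq\kappa Q/2<0$ for large $r$. Therefore $U'\leq Q\to-\infty$, which contradicts $U>0$. Thus $U\equiv1$, and we can fix $T$ such that $w(T,\cdot)>\beta$ on $\overline{B_{\ell_0}}$.

{\it Step 2: all solutions spread for $\rho_n$.} Let $(\lambda_n,\varphi_n)$ be the principal eigenpair in $B$ for $\rho_n$, normalized and extended as before. By elliptic $L^q$ estimates, $(\lambda_n,\varphi_n)$ is relatively compact in $\R\times C^1(\overline B)$. Every limit is an eigenpair for $\rho$ with a nonnegative eigenfunction of maximum $1$. Hence $\lambda_n\to\lambda$ and $\varphi_n\to\varphi$ uniformly.

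Let $w_n$ be the solution with density $\rho_n$ and initial datum $\epsilon_0\varphi_n$. By parabolic estimates, $w_n$ is relatively compact for locally uniform convergence on $[0,\infty)\times\R^N$. If a subsequence converges to $\tilde w$, then $\rho_nh(w_n)\to\rho h(\tilde w)$ weakly-$*$ along it. Duhamel's formula and uniqueness give $\tilde w=w$. So for all large $n$ we have $\lambda_n\leq\lambda/2$ and $w_n(T,\cdot)\geq\beta$ in $B_{\ell_0}$. For such $n$, the solution $w_n$ spreads by \eqref{AW}.

Let $u$ be any nontrivial solution with density $\rho_n$. Then $u(1,\cdot)\geq\epsilon\varphi_n$ for some $\epsilon\in(0,\epsilon_0)$. By \eqref{eps0}, the function $\epsilon e^{|\lambda|(t-1)/4}\varphi_n$ is a subsolution as long as its maximum is at most $\epsilon_0$. Thus $u\geq\epsilon_0\varphi_n$ at some time, and $u$ spreads by comparison with $w_n$.

{\it Step 3: passage to a set.} Divide $\R^N$ into the shells $\{j/n\leq|x|<(j+1)/n\}$, $j\geq0$. In each of them take the innermost concentric shell whose volume is the integral of $\rho$ over the whole shell. Let $\Omega_n$ be the union of these sets. Replacing a continuous test function by its spherical means shows that $\one_{\Omega_n}\to\rho$ weakly-$*$. So $\Omega=\Omega_n$ has the required properties for large $n$.
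\end{proof}

For functions of the form $p=\tau(r)P(u)$, equation \eqref{P} gives
\begin{equation}\label{tauP}
\cS[\tau P,\rho]=(1-\tau^2)f+(\rho-1+\tau^2)h+\Big(c\tau^2-\tau'-\frac{N-1}{r}\tau\Big)P .
\end{equation}

\begin{lem}\label{lem:crude}
A ball of radius $C/\delta$ is effective.
\end{lem}

\begin{proof}
Take $\rho=\one_{[0,r_1]}$ and $\tau=\min\{r/r_1,1\}$. Since $f\geq P/C$, formula \eqref{tauP} gives
\[
\cS[\tau P,\rho]\geq\big(\min\{1/C,c\}-N/r_1\big)P\quad\mbox{for }r<r_1,
\]
and $\cS[\tau P,\rho]=(c-(N-1)/r)P$ for $r>r_1$. Also $P'=c-g/P\geq c$ on $(0,\theta)$. Recall that $c\geq\delta/C$ and $\delta\leq C$. Hence Proposition \ref{prop:crit} applies when $\delta r_1$ is a sufficiently large constant.
\end{proof}

\section{A graded protection zone: proof of Theorem \ref{thm:main}}

We first prove that $\Gamma m^*\geq\cE$. We then bound $\cE$ from below and $\Gamma m^*$ from above in terms of $\cE_0$.

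\subsection{A necessary condition for spreading}
Let $|\Omega|<\infty$ and $u_0\in X$. The reaction is Lipschitz on $[0,1]$ and vanishes at $0$. By the standard $L^2$ theory, $t\mapsto u(t)$ is continuous in $H^1(\R^N)$, and $J(u(t))-\int_\Omega H(u(t))$ is nonincreasing. Since $0\leq H\leq\Gamma$,
\begin{equation}\label{energy}
J(u(t))\leq J(u(t))+\int_\Omega\big(\Gamma-H(u(t))\big)\leq J(u_0)-\int_\Omega H(u_0)+\Gamma|\Omega| .
\end{equation}
This holds for $N=1$ as well.

\begin{lem}\label{lem:cross}
Let $u_0\in X$ and $\int|\nabla u_0|^2<N\cE$. If spreading happens, then $\sup_{t\geq0}J(u(t))\geq\cE$.
\end{lem}

\begin{proof}
We first note that, for $v\in X$ and $0<A<\cE$,
\begin{equation}\label{poh}
\int|\nabla v|^2\leq NA\quad\Longrightarrow\quad\int G(v)\leq\frac{N-2}{2}A .
\end{equation}
Otherwise $\int G(v)>0$ and
\[
J(v(\cdot/\lambda))\leq\frac A2\big(N\lambda^{N-2}-(N-2)\lambda^N\big)\leq A\qquad\mbox{for all }\lambda>0,
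\]
contrary to \eqref{barrier}.

Suppose that the lemma fails. Choose $A<\cE$ with $\sup_tJ(u(t))<A$ and $\int|\nabla u_0|^2<NA$. If $\int|\nabla u(t)|^2=NA$ at some time, then \eqref{poh} gives $J(u(t))\geq A$, which is false. By continuity, $\int|\nabla u(t)|^2<NA$ for all $t$.

Fix $\epsilon\in(0,1/\Lambda)$ with $(1+\epsilon\Lambda)^2A<\cE$, and let $v=u+\epsilon g(u)$ at an arbitrary time. The map $s\mapsto s+\epsilon g(s)$ is increasing on $[0,1]$ and fixes $0$ and $1$, so $v\in X$. Moreover,
\[
|\nabla v|\leq(1+\epsilon\Lambda)|\nabla u|,\qquad G(v)\geq G(u)+\frac\epsilon2\,g(u)^2 .
\]
We apply \eqref{poh} to $v$ and use $-\int G(u)\leq J(u)<A$. This gives
\[
\frac\epsilon2\int g(u)^2\leq\frac{N-2}{2}\cE+A .
\]
Put $\Psi(s)=\int_0^s|g|$. Then $\Psi(u(t))\in W^{1,1}(\R^N)$, and $\int|\nabla\Psi(u(t))|$ is bounded in $t$ by the Cauchy--Schwarz inequality. By the Sobolev inequality, $\Psi(u(t))$ is bounded in $L^{N/(N-1)}(\R^N)$. This is incompatible with spreading.
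\end{proof}

\begin{prop}\label{prop:lower}
Let $\Omega$ be effective and of finite volume. Then $D:=\Gamma|\Omega|-\cE\geq0$, and
\begin{equation}\label{test}
\int_\Omega H(\psi)\leq J(\psi)+D\qquad\mbox{for all }\psi\in X\mbox{ with }\int|\nabla\psi|^2<N\cE .
\end{equation}
\end{prop}

\begin{proof}
We may assume that $\cE>0$. For $\psi\not\equiv0$, take $u_0=\psi$ and combine Lemma \ref{lem:cross} with \eqref{energy}. Letting $\psi\to0$ in $H^1$ gives $D\geq0$, which also covers $\psi\equiv0$.
\end{proof}

\subsection{The height of the energy barrier}

\begin{prop}\label{prop:barrier}
If $\delta\leq\delta_0$, then $\cE\geq(1-CR^{-2})\,\cE_0$.
\end{prop}

\begin{proof}
Let $v\in X$ with $\int G(v)>0$. We must bound $J$ from below at some dilation of $v$. By Schwarz symmetrization we may assume that $v$ is radial and nonincreasing. It is then continuous for $r>0$ and tends to $0$ at infinity. It exceeds $\theta$ near the origin, because $G\leq0$ on $[0,\theta]$. After a dilation we have $v(R)=\theta$. By \eqref{PiP},
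\begin{equation}\label{pin}
\big|\Pi(v)-\sigma\one_{B_R}\big|\leq C_0P(v)^2\quad\mbox{ in }\R^N .
\end{equation}

Let $K=2C_0(2N+1)$, and define
\[
\tau(r)=\Big(1-K\Big|\frac1r-\frac1R\Big|-\frac{K^2}{r^2}\Big)_+,\qquad z(x)=\tau(|x|)\frac{x}{|x|}.
\]
The field $z$ is bounded and Lipschitz. We claim that
\begin{equation}\label{div}
C_0\,|{\rm div}\,z-c|\leq\frac{1-\tau}{2}\quad\mbox{ a.e.}
\end{equation}
Where $\tau=0$, this holds because $c$ is small. Where $\tau>0$, we have $r>K$, and so $|\tau'|\leq3K/r^2\leq3(1-\tau)/K$. Therefore
\[
|{\rm div}\,z-c|=\Big|\tau'+(N-1)\Big(\frac1r-\frac1R\Big)-\frac{N-1}{r}(1-\tau)\Big|\leq\frac{2N+1}{K}(1-\tau),
\]
which proves \eqref{div}.

Now $\frac12|\nabla v|^2+\frac12\tau^2P(v)^2\geq-z\cdot\nabla\Pi(v)$, and $\Pi(v)\in W^{1,1}(\R^N)$. We insert this in \eqref{JP}, integrate by parts, and then use \eqref{pin} and \eqref{div}:
\begin{align*}
J(v)&\geq\int_{\R^N}\Big(({\rm div}\,z-c)\,\Pi(v)+\frac{1-\tau^2}{2}P(v)^2\Big)\\
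&\geq\sigma\int_{B_R}({\rm div}\,z-c)=\tau(R)\,\sigma|\partial B_R|-\delta|B_R| .
\end{align*}
Since $\tau(R)\geq1-K^2/R^2$, the right side is at least $(1-NK^2R^{-2})\cE_0$ by \eqref{E0}.
\end{proof}

\subsection{Construction of the zone}

\begin{prop}\label{prop:upper}
If $\delta\leq\delta_0$, there is a pair $(\hat p,\hat\rho)$ satisfying the assumptions of Proposition \ref{prop:crit} such that $\hat\rho=0$ for $r\geq R+C$ and
\[
\Gamma\int_{\R^N}\hat\rho\,dx\leq\cE_0+C(1+R^{N-3}).
\]
\end{prop}

\begin{proof}
{\it Step 1: an approximate solution of $\cS=0$.} We look for
\[
p(u,r)=\sum_{j=0}^Np_j(u)r^{-j},\qquad \varrho(r)=\sum_{j=0}^N\varrho_jr^{-j},
\]
where $\varrho$ is allowed to change sign. Put
\[
\varrho_0=-\frac\delta\Gamma,\qquad W=\frac\delta\Gamma H-G,\qquad p_0=\sqrt{2W}.
\]
On $[0,\theta]$ we have $W\geq-G$. On $[\theta,1]$ we have
\[
W=\delta-G-\frac\delta\Gamma(\Gamma-H)\geq\delta-G-C\delta(1-u)^2 .
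\]
By \eqref{Gb}, $W\geq b^2/C$ for small $\delta$. We shall use twice the following observation: a function that vanishes at $0$ and $1$, and whose derivative is bounded by $Cb$, is bounded by $Cb^2$. It applies to $W$. Since $p_0p_0'=-g-\varrho_0h$, we obtain
\begin{equation}\label{p0}
b/C\leq p_0\leq Cb,\qquad |p_0'|\leq C,\qquad p_0'\geq1/C\ \mbox{ on }(0,1/\Lambda).
\end{equation}

Write $\sigma_j=\int_0^1p_j$. For $j=1,\dots,N$ define successively
\begin{equation}\label{rec}
\varrho_j=\frac{(N-j)\sigma_{j-1}}{\Gamma},\qquad
p_0p_j=(N-j)\int_0^up_{j-1}-\varrho_jH-\frac12\sum_{i=1}^{j-1}p_ip_{j-i}.
\end{equation}
Assume that $|p_i|\leq Cb$ and $|p_i'|\leq C$ for $i<j$. Then $|\varrho_j|\leq C$. The expression for $p_0p_j$ vanishes at $0$, and also at $1$ by the choice of $\varrho_j$. Its derivative is bounded by $Cb$, so it is bounded by $Cb^2$. By \eqref{p0}, we get $|p_j|\leq Cb$ and $|p_j'|\leq C$. These bounds therefore hold for all $j\leq N$.

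Expand $\cS[p,\varrho]$ in powers of $1/r$. The constant term is $p_0p_0'+g+\varrho_0h=0$. For $1\leq j\leq N$, the coefficient of $r^{-j}$ is
\[
\frac12\Big(\sum_{i=0}^jp_ip_{j-i}\Big)'-(N-j)p_{j-1}+\varrho_jh,
\]
which vanishes by \eqref{rec}. The other coefficients are combinations of $p_N$ and of products $p_ip_l'$. Hence, for $r\geq1$,
\begin{equation}\label{res}
|\cS[p,\varrho]|\leq Cb\,r^{-N-1},\qquad |p|\leq Cb,\qquad |p_r|\leq Cb\,r^{-2}.
\end{equation}
Note that $\varrho_1\geq1/C$. So if $r_0=r_0(N,\Lambda)$ is large, then for $r\geq r_0$,
\begin{equation}\label{far}
p\geq\frac{p_0}{2},\qquad p_u\geq\frac1C\ \mbox{ on }(0,1/\Lambda),\qquad \varrho\leq1,\qquad\frac{1}{Cr^2}\leq-\varrho'\leq\frac{C}{r^2}.
\end{equation}

{\it Step 2: the core.} Let $\tau=1-(r_0/r)^{N+1}$, and define
\[
(\hat p,\hat\rho)=
\begin{cases}
(0,\,1), & r\leq r_0,\\
\big(\tau p,\ (1-\tau^2+\tau^2\varrho)_+\big), & r>r_0 .
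\end{cases}
\]
Then $0\leq\hat\rho\leq1$. The support of $\hat\rho$ is compact, because $\varrho_0<0$. For $r<r_0$ we have $\cS[\hat p,\hat\rho]=f>0$. For $r>r_0$, a direct computation gives
\begin{align*}
\cS[\hat p,\hat\rho]&\geq\cS[\tau p,1-\tau^2+\tau^2\varrho]\\
&=\tau^2\cS[p,\varrho]+(1-\tau^2)f-\tau'p-\tau(1-\tau)\Big(p_r+\frac{N-1}{r}p\Big).
\end{align*}
Since $\tau'=(N+1)(1-\tau)/r$, it follows from \eqref{res} and (H) that
\[
\cS[\hat p,\hat\rho]\geq b\,r^{-N-1}\Big[r_0^{N+1}\Big(\frac1\Lambda-\frac{C}{r_0}\Big)-C\Big],
\]
with $C$ independent of $r_0$. We fix $r_0=r_0(N,\Lambda)$ so large that the bracket is positive and that condition (a) of Proposition \ref{prop:crit} holds. Then (b) holds, and (c) follows from \eqref{far}.

{\it Step 3: comparison with the travelling wave.} By \eqref{far}, $\varrho$ is decreasing on $[r_0,\infty)$, and $1/(Cr)\leq\varrho+\delta/\Gamma\leq C/r$ there. For small $\delta$ it therefore has a unique zero $R_1>r_0$, and $R/C\leq R_1\leq CR$. Put $\bar\sigma(r)=\int_0^1p(u,r)\,du$. We claim that
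\begin{equation}\label{R1}
|R_1-R|\leq C,\qquad|\bar\sigma(R_1)-\sigma|\leq CR^{-2}.
\end{equation}

Let $\bar p=p(\cdot,R_1)$ and $\gamma=\bar p'+g/\bar p$. From $\varrho(R_1)=0$, \eqref{res} and \eqref{far} we get
\begin{equation}\label{gam}
\Big|\gamma-\frac{N-1}{R_1}\Big|\leq CR^{-2}\quad\mbox{ on }(0,1).
\end{equation}
We now use the argument behind the min-max formulas for wave speeds \cite{HR}. Define
\[
\mu(u)=\exp\Big(-\int_\theta^u\frac{g}{P\bar p}\Big).
\]
This function increases on $(0,\theta)$, decreases on $(\theta,1)$, and is at most $1$. Since $P'=c-g/P$, we have
\[
\big(\mu(P-\bar p)\big)'=\mu\,(c-\gamma).
\]
The function $\mu(P-\bar p)$ tends to $0$ at both ends of $(0,1)$. Hence $c$ is a weighted mean of $\gamma$. By \eqref{gam}, $|c-(N-1)/R_1|\leq CR^{-2}$, which is the first estimate in \eqref{R1}. It also follows that $|c-\gamma|\leq CR^{-2}$. Integrate the last identity from $0$ if $u\leq\theta$, and from $1$ if $u\geq\theta$. The monotonicity of $\mu$ gives $|P-\bar p|\leq CR^{-2}$, and the second estimate follows.

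{\it Step 4: support and volume.} For $r\geq R_1+1$ we have $\varrho\leq-1/(CR^2)$ by \eqref{far}, and $1-\tau^2\leq CR^{-3}$. So $\hat\rho=0$ there if $\delta$ is small.

By the first formula in \eqref{rec},
\[
\frac{d}{dr}\Big(\bar\sigma(r)|\partial B_r|-\delta|B_r|\Big)=|\partial B_r|\big(\Gamma\varrho(r)-\sigma_Nr^{-N-1}\big).
\]
For $r>r_0$ we have $\varrho_+\leq\hat\rho\leq\varrho_++2(r_0/r)^{N+1}$, and $|x|^{-N-1}$ is integrable outside $B_{r_0}$. Therefore
\begin{equation}\label{mass}
\Big|\,\Gamma\int_{B_r}\hat\rho\,dx-\bar\sigma(r)|\partial B_r|+\delta|B_r|\,\Big|\leq C\qquad\mbox{for }r_0\leq r\leq R_1,
\end{equation}
and $\int_{|x|>R_1}\hat\rho\,dx\leq C$. Taking $r=R_1$ and using \eqref{R1} and \eqref{E0}, we conclude that
\[
\Gamma\int_{\R^N}\hat\rho\,dx\leq\sigma|\partial B_{R_1}|-\delta|B_{R_1}|+C(1+R^{N-3})\leq\cE_0+C(1+R^{N-3}).\qedhere
\]
\end{proof}

By \eqref{R1}, $\sigma_0=\sigma+O(1/R)$. The first two terms of $\varrho$ then show that $\hat\rho$ has the form \eqref{fraction}.

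\subsection{Proof of Theorem \ref{thm:main}}
Assertion (I) is contained in Proposition \ref{prop:lower}.

Let $\delta\leq\delta_0$, and let $\Omega$ be the effective zone that Proposition \ref{prop:crit} associates with $\hat\rho$. Since $\cE_0\leq CR^{N-1}$, Propositions \ref{prop:lower}, \ref{prop:barrier} and \ref{prop:upper} give
\begin{equation}\label{chain}
\cE_0-CR^{N-3}\leq\cE\leq\Gamma m^*\leq\Gamma|\Omega|\leq\cE_0+C(1+R^{N-3}).
\end{equation}
In view of \eqref{E0} and $\Gamma\geq1/C$, this proves (II) and (III).

If $\delta>\delta_0$, then $\cE_0\leq C$, and Lemma \ref{lem:crude} gives an effective ball of volume at most $C$. So (II) and (III) hold in this case too. The last assertion of the theorem follows from $R\geq1/C$. \qed

\section{An explicit protection zone: proof of Theorem \ref{thm:cubic}}

In this section $N\geq1$, $f=b$ and $g=(u-\theta)b$. Put $k=\sqrt{1+2\theta}\in(1,\sqrt2)$. One checks from \eqref{P} that
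\[
P=\frac{b}{\sqrt2},\qquad c=\frac{1-2\theta}{\sqrt2},\qquad\sigma=\frac{\sqrt2}{12},\qquad \sqrt2-c=\frac{k^2}{\sqrt2},\qquad\Gamma=(\sqrt2-c)\sigma=\frac{k^2}{12}.
\]
Because $f$ is a multiple of $P$, the equation $\cS=0$ can be solved exactly.

{\it Step 1: the upper bounds.} Let $y(r)$ be the mean of $e^{kx_1}$ over the sphere $|x|=r$, so that $\Delta y=k^2y$. The function $\log y$ is strictly convex in $r$, and its derivative increases from $0$ to $k$. Define
\[
\tau(r)=\frac{\sqrt2}{k^2}\,\frac{y'(r)}{y(r)}=\frac{\sqrt2}{k}\,\frac{I_{N/2}(kr)}{I_{N/2-1}(kr)},\qquad\rho=(1-\tau^2)_+,
\]
where $I_\nu$ is the modified Bessel function. Then $\tau$ increases from $0$ to $\sqrt2/k>1$, and so it equals $1$ at a unique radius $R_2$. It satisfies
\begin{equation}\label{ric}
\tau'+\frac{N-1}{r}\tau=c+(\sqrt2-c)(1-\tau^2).
\end{equation}
By \eqref{tauP}, \eqref{ric} and $f=\sqrt2P$, we have $\cS[\tau P,\rho]=(\tau^2-1)_+h$. This gives conditions (b) and (c) of Proposition \ref{prop:crit}.

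To check (a), let $\varphi=\exp(-2^{-1/2}\int_0^r\tau)\in H^1(\R^N)$. By \eqref{ric},
\[
-\Delta\varphi=\big(1-(1+\theta)\tau^2\big)\varphi=\big(g'(0)+(1-\tau^2)h'(0)\big)\varphi .
\]
So the integral in (a) equals $-(1+\theta)\int(\tau^2-1)_+\varphi^2<0$.

Proposition \ref{prop:crit} now gives $m^*\leq\int\rho\,dx$. Integrating \eqref{ric} over $B_{R_2}$ and multiplying by $\sigma$, we find
\[
\Gamma\int_{\R^N}\rho\,dx=\sigma|\partial B_{R_2}|-\delta|B_{R_2}| .
\]
For $N\geq2$ the right side is at most $\cE_0=\Gamma m_0$. For $N=1$ it is at most $2\sigma$, and $2\sigma/\Gamma=2\sqrt2/(1+2\theta)$.

{\it Step 2: the lower bound for $N\geq2$.} For $1/4\leq\theta<1/2$, condition (H) holds with $\Lambda=10$. If $1-2\theta$ is less than a constant depending on $N$, Propositions \ref{prop:lower} and \ref{prop:barrier} give $m^*\geq(1-CR^{-2})m_0$, as required. For the remaining $\theta$ the claimed lower bound is negative once $C_N$ is large.

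{\it Step 3: the lower bound for $N=1$.} Let $\theta^*\in(\theta,1)$ be the zero of $G$, and let $\Omega$ be effective and of finite length. Take $u_0\in X\setminus\{0\}$ small in $H^1(\R)$. At some time $t$ the maximum of the solution equals $\theta^*$. At that time $G(u)\leq0$ on $\R$, and so
\[
J(u(t))\geq\int_\R\sqrt{-2G(u)}\,|u_x|\,dx\geq2\int_0^{\theta^*}\sqrt{-2G(s)}\,ds .
\]
We use \eqref{energy} and let $u_0\to0$. This gives $\Gamma m^*\geq2\int_0^{\theta^*}\sqrt{-2G}$. As $\theta\to1/2$, the right side tends to $\sqrt2/6$, and $\Gamma\to1/6$. Together with Step 1, this shows that $m^*\to\sqrt2$. \qed

\section{The shape of a protection zone: proofs of Theorems \ref{thm:ball} and \ref{thm:shape}}

\subsection{Proof of Theorem \ref{thm:ball}}
(I) The effective density $\hat\rho$ of Proposition \ref{prop:upper} lies below $\one_{B_{R+C}}$. Hence $B_{R+C}$ is effective.

For the other assertion we construct a stationary supersolution. Let $\eta=R^{-2}$ and
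\[
q(u)=P(u)+\eta(u-\theta).
\]
By Lemma \ref{lem:wave}, $q$ is Lipschitz and $P\geq b/C$. Since $\theta$ stays away from $0$ and $1$, there is $K=K(\Lambda)$ such that, for small $\delta$,
\[
q\geq(b+\eta)/C\ \mbox{ on }[K\eta,1],\qquad\mbox{and hence}\qquad\ell:=\int_{K\eta}^1\frac{du}{q(u)}\leq C\log R .
\]
Put $L=R-1-\ell$, which is positive for small $\delta$. Define the continuous radial function $\bar u$ by
\[
\bar u=1\ \mbox{ for }r\leq L,\qquad\bar u'=-q(\bar u)\ \mbox{ for }r>L .
\]
Since $q(0)<0$, the function $\bar u$ decreases to the largest zero of $q$, which lies in $(0,K\eta)$. Moreover $\bar u(R-1)=K\eta$. Using $q'=c+\eta-g/P$, we find for $r>L$
\[
\Delta\bar u+g(\bar u)=\Big(c+\eta-\frac{N-1}{r}\Big)q(\bar u)-\eta\,\frac{(\bar u-\theta)g(\bar u)}{P(\bar u)} .
\]
By \eqref{bi}, $(\bar u-\theta)g(\bar u)\geq0$. For $r\leq R-1$ we have $(N-1)/r\geq c+\eta$, so the right side is nonpositive. For $r\geq R-1$ we have $\bar u\leq K\eta$. There $0<q(\bar u)\leq C\eta$, while $(\bar u-\theta)g(\bar u)/P(\bar u)\geq1/C$ by (H). The right side is then at most $C\eta/R-\eta/C$, which is negative for small $\delta$.

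In $B_L$ both reactions vanish at $\bar u=1$, and $\bar u'$ jumps downwards at $r=L$. Thus $\bar u$ is a weak supersolution of \eqref{p} for every $\Omega\subset B_L$. No solution with $u_0\leq\bar u$ spreads, so no such $\Omega$ is effective.

It follows that $R-C\log R\leq L^*\leq R+C$. The formula for $|B_{L^*}|/m^*$ now follows from Theorem \ref{thm:main}(III).

\smallskip
(II) For $a>0$ let
\[
\rho=\one_{[R,R+2a]},\qquad\tau(r)=\max\Big\{-1,\ \min\Big\{1,\frac{r-R-a}{a}\Big\}\Big\}.
\]
By \eqref{tauP}, $\cS[\tau P,\rho]$ equals $(c+(N-1)/r)P$ for $r<R$, and $(c-(N-1)/r)P$ for $r>R+2a$. Both are positive. For $R<r<R+2a$,
\[
\cS[\tau P,\rho]\geq(1-\tau^2)f+\tau^2h-\Big(\frac1a+c\Big)P\geq\Big(\frac1\Lambda-\frac Ca-Cc\Big)b .
\]
This is positive if $a=a(N,\Lambda)$ is large and $\delta$ is small. The shell contains a ball of radius $a$, so condition (a) holds for large $a$. Hence Proposition \ref{prop:crit} applies. Finally, the shell has volume at most $CR^{N-1}$, and $m^*\geq R^{N-1}/C$ by \eqref{chain}. \qed

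\subsection{Proof of Theorem \ref{thm:shape}}
(I) Let $\psi=\min\{1,(r+1-|\cdot-x|)_+\}$. Since $G(1)>0$, both $\int|\nabla\psi|^2$ and $J(\psi)$ are at most $Cr^{N-1}$. If $\int|\nabla\psi|^2<N\cE$, the claim follows from \eqref{test}. Otherwise $\cE\leq Cr^{N-1}$, and it follows from $\Gamma|\Omega|=\cE+D$.

\smallskip
(II) We drop the index $n$. By \eqref{E0} and \eqref{chain}, $\cE_0$ is of order $R^{N-1}$, and
\begin{equation}\label{near}
\cE=(1+o(1))\cE_0,\qquad\Gamma|\Omega|=(1+o(1))\cE_0,\qquad D=o(R^{N-1}).
\end{equation}

{\it Step 1: proof of \eqref{inner}.} Fix $0<s<s'<1$, and let $\psi=\phi(|\cdot-x|-s'R)$. By Lemma \ref{lem:wave}, $\phi$ approaches its limits exponentially, with constants depending only on $\Lambda$. Also $|\nabla\psi|=P(\psi)$ and $\int_\R\phi'^2=\sigma$. Hence
\[
\int|\nabla\psi|^2=(1+o(1))\,\sigma|\partial B_{s'R}|,\qquad\int\Pi(\psi)=(1+o(1))\,\sigma|B_{s'R}| .
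\]
By \eqref{E0} and \eqref{near}, the first integral is less than $N\cE$ for large $n$. By \eqref{JP},
\[
J(\psi)=\big(N(s')^{N-1}-(N-1)(s')^N+o(1)\big)\cE_0 .
\]
Moreover $H(\psi)\geq\Gamma-o(1)$ on $B_{sR}(x)$. All these estimates are independent of $x$. We apply \eqref{test} and \eqref{near}, and then let $s'\to s$. This gives \eqref{inner}.

For the zones of Theorem \ref{thm:main}(II), take $r=\lfloor sR\rfloor$ in \eqref{mass}. By Proposition \ref{prop:crit}, $|\Omega\cap B_r|=\int_{B_r}\hat\rho\,dx$. Since $\bar\sigma(r)=\sigma+o(1)$, these zones attain the bound.

{\it Step 2: the population passes through a nearly round state.} Take $u_0\in X\setminus\{0\}$ with $J(u_0)\leq1$ and $\int\Pi(u_0)<\sigma|B_R|$. The function $t\mapsto\int\Pi(u(t))$ is continuous and tends to infinity. So at some time the solution is a function $v\in X$ with $\int\Pi(v)=\sigma|B_R|$. Put
\[
e=\tfrac12|\nabla v|^2+\tfrac12P(v)^2\geq|\nabla\Pi(v)| .
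\]
By \eqref{JP}, $J(v)=\int e-\delta|B_R|$. Hence \eqref{energy}, \eqref{near} and \eqref{E0} give
\begin{equation}\label{budget}
\int_{\R^N}e+\int_\Omega\big(\Gamma-H(v)\big)\leq(1+o(1))\,\sigma|\partial B_R| .
\end{equation}

Define $\chi(y)=\Pi(v(Ry))/\sigma\in[0,1]$. By \eqref{budget} and \eqref{PiP},
\[
\int\chi=|B_1|,\qquad\int|\nabla\chi|\leq|\partial B_1|+o(1),\qquad\int\chi(1-\chi)\leq\frac CR .
\]
Let $\alpha=R^{-1/2}$. By the coarea formula there is a level $\xi\in(\alpha,1-\alpha)$ such that $A=\{\chi>\xi\}$ has perimeter at most $|\partial B_1|+o(1)$. Since $|\one_A-\chi|\leq\chi(1-\chi)/\alpha$, we have $\|\one_A-\chi\|_{L^1}\to0$ and $|A|\to|B_1|$.

The quantitative isoperimetric inequality \cite{FMP} states that, if $|A|=|B_r|$, then
\[
\min_{x}\Big(\frac{|A\,\triangle\,B_r(x)|}{|A|}\Big)^2\leq C_N\,\frac{{\rm Per}(A)-|\partial B_r|}{|\partial B_r|}.
\]
So after a translation, which defines $x_n$, we have $\chi\to\one_{B_1}$ in $L^1(\R^N)$.

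Fix $1<s'<s$. Lower semicontinuity of the total variation in $B_{s'}$ gives $\int_{B_{s'R}}e\geq(1-o(1))\sigma|\partial B_R|$. Subtracting this from \eqref{budget}, we get
\begin{equation}\label{small}
\int_{|x|>s'R}e+\int_\Omega\big(\Gamma-H(v)\big)=o(R^{N-1}).
\end{equation}

{\it Step 3: proof of \eqref{outer}.} Since $v^2\leq C\Pi(v)$, we have $\int_{|x|>R}v^2=o(R^N)$. Hence $B_{sR}\setminus B_{s'R}$ contains a shell $S=\{r<|x|<r+1\}$ with $\int_Sv^2=o(R^{N-1})$. Let $\psi=\min\{1,(|x|-r)_+\}\,v$. By \eqref{small},
\[
\int\big(|\nabla\psi|^2+P(\psi)^2\big)\leq C\int_{|x|>r}e+C\int_Sv^2=o(R^{N-1}).
\]
Thus \eqref{test} applies for large $n$. With \eqref{JP} and \eqref{near}, it gives $\int_\Omega H(\psi)=o(R^{N-1})$. Since $\psi=v$ outside $B_{sR}$, we conclude from \eqref{small} that
\[
\Gamma\,|\Omega\setminus B_{sR}|\leq\int_\Omega H(\psi)+\int_\Omega\big(\Gamma-H(v)\big)=o(R^{N-1}).
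\]
This proves \eqref{outer}. \qed

\section{Conclusion}

In the model of \cite{DPS}, keeping a species alive and restoring it to its whole range call for different protection zones. A ball of bounded radius ensures persistence, however small $\int_0^1g$ is. Restoration requires the zone to carry the population over an energy barrier $\cE$. Each unit of protected volume contributes at most $\int_0^1(f-g)$ towards this. Theorem \ref{thm:main} shows that, in dimensions two and three, a suitable design wastes only a bounded volume.

A solid ball is wasteful because it protects its whole interior, where a small fraction would keep the front moving. In the plane it needs an area of order $R^2$, whereas an area of order $R$ is enough. So the analogue of the conjecture of \cite{DPS}, with a ball in place of the interval and spreading as the objective, fails by an unbounded factor in every dimension $N\geq2$. By Theorem \ref{thm:shape}, every nearly optimal zone is sparse and reaches out to the critical radius, and almost none of it lies farther away.

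These results have limits. The constants $C$ and $C_N$ have not been computed, and the estimates determine $m^*$ with good relative accuracy only when $R$ is large. We give no lower bound for the width of the shells in Theorem \ref{thm:main}(II). The shell of fixed width in Theorem \ref{thm:ball}(II) has the optimal order of volume but not the optimal constant. We also do not claim that the infimum $m^*$ is attained, or that nearly optimal zones must be radial. It would be interesting to find the least volume when the patches must have a given minimum size, or when recovery must occur within a given time.

\end{document}
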